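\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\1}{\mathbf 1}

\title{Spanning-Tree Maximization and Isoperimetry\\ in Higher-Dimensional Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the subsets of $\Z^d$ of a given size that induce the largest number of spanning trees. For all sufficiently large $d$ and every $n$, the cube of side $n$ is the only maximizer with $n^d$ vertices, up to translation. This proves a conjecture of Zhang in high dimensions, with no restriction on the side length. For $n=2$ we prove it in every dimension. The loss in logarithmic tree count is at least a constant times $1/d$ for each edge lost relative to the cube, and the cube is also extremal for rooted forests and for total effective resistance. In contrast with the planar case, maximality does not force isoperimetry: in every dimension $d\ge3$ there are infinitely many cardinalities at which no maximizer has minimum edge boundary.
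\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Does a cube have more spanning trees than every other subset of $\Z^d$ of the same size? Must a set with the most spanning trees have the smallest possible boundary? In the plane both answers are yes, and the proofs use planar duality. This paper treats the two questions in higher dimensions, where that tool is unavailable.

Identify a finite set $S\subset\Z^d$ with its induced nearest-neighbor graph. Write $E(S)$ for its edge set, $L_S$ for its Laplacian, and $\tau(S)$ for its number of spanning trees. Call $S$ a \emph{maximizer} if it has the largest $\tau$ among subsets of $\Z^d$ of its size. Call it \emph{edge-isoperimetric} if it has the most edges, or equivalently the smallest edge boundary.

The planar square-maximality conjecture was recorded by Procaccia and Tucker-Foltz \cite{PT}. Zhang \cite{Z1} classified the maximizers in $\Z^2$ at every cardinality, proved that they are edge-isoperimetric, and asked whether this last property persists in higher dimensions. In \cite{Z2} he showed that the cube is optimal among \emph{boxes} of volume $n^d$. He conjectured there that, for $d\ge3$, it is the unique maximizer among all connected sets of $n^d$ vertices.

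\subsection{Maximality of the cube}
Let $Q=\{0,\ldots,n-1\}^d$. For $|S|=n^d$, define the \emph{edge deficit}
\[
\Delta=\Delta(S)=|E(Q)|-|E(S)|.
\]
It is a nonnegative integer, and it vanishes only for translates of $Q$.

\begin{theorem}[Cube maximality]\label{thm:cube}
There are absolute constants $d_0$ and $c>0$ with the following property. Let $d\ge2$ and $n\ge1$, and suppose that $d\ge d_0$ or $n\le2$. Then every connected $S\subset\Z^d$ with $|S|=n^d$ satisfies
\[
\log\frac{\tau(Q)}{\tau(S)}\ge\frac cd\,\Delta(S).
\]
In particular, $Q$ is the unique maximizer up to translation.
\end{theorem}

The threshold $d_0$ does not depend on $n$. It is effective, but we have not computed it. We do not settle the conjecture when $3\le d<d_0$ and $n\ge3$.

\subsection{Failure of isoperimetry}
The question from \cite{Z1} has a negative answer in every dimension above two.

\begin{theorem}\label{thm:noniso}
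Fix $d\ge3$. Put $N=n^3-2n$ if $d=3$, and $N=n^d-n$ if $d\ge4$. There is $c_d>0$ such that, for all large $n$, every edge-isoperimetric set $S\subset\Z^d$ with $|S|=N$ satisfies
\[
\tau(S)\le e^{-c_dn}\max\{\tau(S'):S'\subset\Z^d,\ |S'|=N\}.
\]
Hence no maximizer with $N$ vertices is edge-isoperimetric.
\end{theorem}

At these cardinalities, minimum boundary forces a groove along an entire edge of a box. Removing the same number of vertices near a corner gives a slightly larger boundary and exponentially more trees.

\subsection{The resolvent comparison}
Theorem~\ref{thm:cube} is the integrated form of a stronger inequality.

\begin{theorem}\label{thm:resolvent}
There are absolute constants $d_0$ and $c>0$ with the following property. Let $d\ge2$, $n\ge1$ and $m>0$, and suppose that $d+m\ge d_0$ or $n\le2$. Then every $S\subset\Z^d$ with $|S|=n^d$ satisfies
\begin{equation}\label{eq:main}
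\tr(L_S+m)^{-1}-\tr(L_Q+m)^{-1}\ge\frac{c\,\Delta(S)}{(d+m)^2}.
\end{equation}
\end{theorem}

In this range the cube also uniquely maximizes $\det(L_S+m)$, which counts rooted spanning forests with weight $m$ per root. For $d\ge d_0$ it uniquely minimizes the sum of the effective resistances between all pairs of vertices.

The proof attaches to each vertex a translate of $Q$, positioned according to the vertex's distances to the boundary along the $d$ axes. The Green function of that translate serves as a trial function. With $\Lambda=d+m$, this bounds the resolvent trace below by a sum of products of one-dimensional kernels, with an error $O(\Lambda^{-4})$ for each reentrant corner of $S$. An interpolation argument compares this sum with its value on the cube and gains order $\Lambda^{-3}$ for each surplus convex corner. Euler's formula matches the two kinds of corner, so the gain dominates for large $\Lambda$.

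\subsection{Proof ingredients and related work}
Summing variational bounds over a family of trial functions goes back to Kr\"oger \cite{Kroger}; Harrell and Stubbe \cite{HS} developed the method for lattice subgraphs. Zhang \cite{Z2} compares boxes through the convexity of the path heat trace in logarithmic length. Lemma~\ref{lem:tangent} plays a similar role here. The down-set attached to a point set in Section~\ref{sec:peeling} is the construction of Cerlienco and Mureddu \cite{CM}, and our dimension count adapts the polynomial argument for line percolation in \cite{BBLN}. Theorem~\ref{thm:noniso} uses the stability theorem of Ellis, Friedgut, Kindler and Yehudayoff \cite{EFKY} and lexicographic vertex insertion, which Tapp \cite{Tapp} used in the plane. The fact that corner strips cost more than their area suggests is central to \cite{Z1}. In higher dimensions, it is what makes a groove expensive.

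Section~\ref{sec:prelim} sets up notation. Sections~\ref{sec:trial}--\ref{sec:cube} prove Theorems~\ref{thm:cube} and~\ref{thm:resolvent}, and Section~\ref{sec:noniso} proves Theorem~\ref{thm:noniso}. Two one-dimensional estimates are deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Outside Section~\ref{sec:noniso}, the letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Runs, gaps, and projections}
An \emph{$i$-run} of $S$ is a maximal set of consecutive points of $S$ on a line parallel to $e_i$. An \emph{$i$-gap} is the space between two successive runs on such a line. Let $r_i(S)$ and $g_i$ count these runs and gaps, and let $\pi_I$ be the projection that deletes the coordinates in $I$. Then
\[
r_i(S)=|\pi_iS|+g_i,\qquad |E(S)|=d|S|-\sum_ir_i(S).
\]
The uniform cover inequality \cite{CGFS} states that
\begin{equation}\label{eq:cover}
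\text{the geometric mean of $|\pi_IS|$ over $|I|=j$ is at least }|S|^{1-j/d}.
\end{equation}
The case $j=1$ is the Loomis--Whitney inequality, in which equality holds only for Cartesian products. For $|S|=n^d$ we have $\Delta=\sum_ir_i(S)-dn^{d-1}$. It follows that
\begin{equation}\label{eq:gaps}
0\le\sum_ig_i\le\Delta,
\end{equation}
and that $\Delta=0$ only for translates of $Q$.

\begin{lemma}\label{lem:long}
If $n\ge3$ and $|S|=n^d$, the runs with more than $n$ points, in all directions together, have total size at most $8n^3\Delta$.
\end{lemma}

\begin{proof}
For a run with $\ell$ points put $s=\ell/n$. Summing over all runs gives $\sum(1-s)=\Delta$. Han's inequality \cite{Han}, $\sum_iH(X_i\mid (X_j)_{j\ne i})\le H(X)$, applied to a uniform point of $S$, gives $\sum s\log s\le0$. Hence
\[
\Delta\ge\sum(1-s+s\log s)\ge\sum(\sqrt s-1)^2.
\]
For $\ell\ge n+1$, we have $(\sqrt s-1)^2\ge s/(4(n+1)^2)\ge\ell/(8n^3)$.
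\end{proof}

\subsection{Path kernels}
Let $n\ge3$. Let $X_t$ be the walk on $\Z$, started at zero, that jumps to each neighbor at rate one, and put $q_t(r)=\Pr(X_t\equiv r \bmod 2n)$. This is a nonincreasing function of the distance from $r$ to $2n\Z$, because convolution with $(1,2,1)$ preserves that property. The heat kernel of the path $P_n$ on $\{0,\ldots,n-1\}$ is
\[
k_t(a,b)=q_t(a-b)+q_t(a+b+1).
\]
Put $p_j(t)=k_t(j,j)$, $\mu=\lfloor(n-1)/2\rfloor$, and $\theta(t)=\sum_{j<n}p_j(t)$. Then
\begin{equation}\label{eq:p}
p_0\ge p_1\ge\cdots\ge p_\mu\ge q_t(0)\ge e^{-2t}.
\end{equation}
Uniformly in $n$, we have $p_0=1-t+O(t^2)$ and $p_j=1-2t+O(t^2)$ for $1\le j\le\mu$. Each $p_j$ is nonincreasing in $t$. The heat trace of $Q$ is $\theta^d$, and the $j$th positive eigenvalue of $P_n$ is at least $4j^2/n^2$.

Define $K_t:\Z\to[0,1]$ by
\[
K_t(0)=p_0(t/2),\qquad K_t(r)=k_t(0,|r|)\quad(0<|r|<n),
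\]
and $K_t(r)=0$ otherwise. The residue $a+b+1$ is at distance at least $|a-b|+1$ from $2n\Z$, so $k_t(a,b)\le k_t(0,|a-b|)\le K_t(a-b)$.

\begin{lemma}\label{lem:K}
For all $n\ge3$ and $t\ge0$,
\[
\|K_t\|_2\le(1+\min\{t,n^2\})^{-c},\qquad \|r^2K_t(r)\|_2\le Ct(1+t).
\]
\end{lemma}

The proof is in Appendix~\ref{app}. The first bound has no multiplicative constant, so it can be raised to the power $d$.

\section{Local cubes bound the resolvent}\label{sec:trial}

This section replaces the resolvent trace by a product expression and charges the error to the reentrant corners of $S$. Here and in Section~\ref{sec:peeling}, we assume that $d\ge2$, $n\ge3$, $m>0$ and $|S|=n^d$. We put
\[
\Lambda=d+m,\qquad T=\Lambda n^3,
\]
and assume that $\Lambda$ exceeds a sufficiently large absolute constant. Lemma~\ref{lem:K} and $e^{-mt}\le(1+t)^{-m}$ then give
\begin{equation}\label{eq:decay}
e^{-mt}\|K_t\|_2^{d-2}\le(1+\min\{t,n^2\})^{-c\Lambda}.
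\end{equation}

For $x\in S$, let $j_i(x)$ be the smaller of $\mu$ and the distance from $x$ to the nearer end of its $i$-run. Put $w_i(x)=1/2$ if that run is a single point, and $w_i(x)=1$ otherwise. Define
\[
Z(t)=\sum_{x\in S}\prod_{i=1}^dp_{j_i(x)}\bigl(w_i(x)t\bigr).
\]
For $S=Q$ this equals $\theta(t)^d$. For $j\ne k$ and nonzero integers $r,r'$, let
\[
\mathcal C_{jk}(r,r')=\{z\in S:\ z+re_j\in S,\ z+r'e_k\in S,\ z+re_j+r'e_k\notin S\}.
\]
The number of \emph{reentrant corners} is $R=\sum_{j<k}R_{jk}$, where $R_{jk}=\sum_{\sigma,\sigma'=\pm1}|\mathcal C_{jk}(\sigma,\sigma')|$.

\begin{proposition}\label{prop:trial}
With this notation,
\[
\tr(L_S+m)^{-1}\ge\int_0^{2T}e^{-mt}Z(t)\,dt+\frac{e^{-2mT}}m-\frac{C(R+d\Delta)}{\Lambda^4}.
\]
\end{proposition}

\subsection{Trial functions}
Fix $x\in S$. For each $i$, lay a copy of $P_n$ along the line $x+\Z e_i$, so that one of its ends is $j_i(x)$ steps from $x$ in the direction of a nearest end of the $i$-run. Let $J_i(x)$ be the interval of $i$th coordinates common to the copy and the run. If the run has at most $n$ points, the copy contains it. Otherwise, each endpoint of $J_i(x)$ either belongs to an end of the run or is at distance at least $\mu\ge n/4$ from $x_i$.

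Put $B(x)=\prod_iJ_i(x)$. A \emph{cut edge for $x$} is an adjacent pair $(y,y')$ with $y\in S\cap B(x)$ and $y'\in S\setminus B(x)$. For $\rho\in\Z^d$, define
\[
U(\rho)=\int_0^Te^{-mt}\prod_iK_t(\rho_i)\,dt,
\qquad
\mathcal E=\sum_{x\in S}\ \sum_{(y,y')\text{ cut for }x}U(y-x)^2.
\]

\begin{lemma}\label{lem:variational}
We have $\tr(L_S+m)^{-1}\ge\int_0^{2T}e^{-mt}Z(t)\,dt+e^{-2mT}/m-\mathcal E$.
\end{lemma}

\begin{proof}
The product of the $d$ copies of $P_n$ is a translate of $Q$. Let $A$ be its Laplacian, with conductance $w_i(x)$ in direction $i$, and put
\[
v=\int_0^Te^{-t(A+m)}\delta_x\,dt\ge0.
\]
The spectral theorem gives
\[
2v(x)-\langle v,(A+m)v\rangle=\int_0^{2T}e^{-mt}\prod_ip_{j_i(x)}(w_i(x)t)\,dt.
\]
Let $u$ equal $v$ on $S\cap B(x)$ and zero on the rest of $S$. If $w_i(x)=1/2$, then $J_i(x)$ is a single point. Thus every edge inside $B(x)$ has conductance one in $A$, and $v(y)\le U(y-x)$ for $y\in B(x)$. It follows that
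\[
\langle u,(L_S+m)u\rangle\le\langle v,(A+m)v\rangle+\sum_{(y,y')\text{ cut for }x}U(y-x)^2.
\]
With $G=(L_S+m)^{-1}$ and $\phi=\delta_x-(L_S+m)u$, we have the identity
\[
G(x,x)=2u(x)-\langle u,(L_S+m)u\rangle+\langle\phi,G\phi\rangle.
\]
Moreover, $\langle\phi,\1\rangle=1-m\sum u\ge1-m\sum v=e^{-mT}$. By Cauchy--Schwarz, $\langle\phi,G\phi\rangle\ge e^{-2mT}/(m|S|)$. Summing over $x$ proves the lemma.
\end{proof}

\subsection{Charging cut edges to corners}
Put $W_{jk}=R_{jk}+g_j+g_k$. By \eqref{eq:gaps}, $\sum_{j<k}W_{jk}\le R+d\Delta$.

\begin{lemma}\label{lem:corners}
For all nonzero $r,r'$, we have $|\mathcal C_{jk}(r,r')|\le|rr'|\,W_{jk}$.
\end{lemma}

\begin{proof}
By reflection assume $r,r'>0$, and let $z\in\mathcal C_{jk}(r,r')$. If the segment from $z$ to $z+re_j$ leaves $S$, it contains a $j$-gap. This happens for at most $rg_j$ points $z$. The other segment similarly accounts for at most $r'g_k$ points. If both segments lie in $S$, take a coordinatewise minimal point $y\notin S$ of the rectangle they span. Then $y-e_j-e_k$ belongs to $\mathcal C_{jk}(1,1)$, and its offset from $z$ has at most $rr'$ possible values.
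\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trial}]
By Lemma~\ref{lem:variational}, it suffices to bound $\mathcal E$. For $a\in\{1,2\}$, \eqref{eq:decay} gives
\[
\int_0^Te^{-mt}\bigl(t(1+t)\bigr)^a\|K_t\|_2^{d-2}\,dt
\le C\Lambda^{-a-1}+CT^5n^{-2c\Lambda}\le C\Lambda^{-a-1}.
\]
Minkowski's inequality and Lemma~\ref{lem:K} therefore give, for $j\ne k$,
\begin{equation}\label{eq:moments}
\sum_\rho\rho_k^4\,U(\rho)^2\le C\Lambda^{-4},\qquad
\sum_\rho\rho_j^4\rho_k^4\,U(\rho)^2\le C\Lambda^{-6}.
\end{equation}

Consider a cut edge $(y,y+\sigma e_i)$ for $x$, and put $\rho=y-x$. Then $y_i$ is an endpoint of $J_i(x)$. Suppose first that the $i$-run of $x$ continues beyond this endpoint. The run then has more than $n$ points, and $|\rho_i|\ge n/4$. By Lemma~\ref{lem:long} and \eqref{eq:moments}, these cut edges contribute at most $Cn^3\Delta\cdot n^{-4}\Lambda^{-4}$.

For each remaining cut edge, $x+\rho_ie_i+\sigma e_i\notin S$. Fix $i$, $\sigma$ and $\rho$. Order the coordinates with $i$ first and the others increasing. For an interval $I$ in this order, put $x^I=x+\sum_{j\in I}\rho_je_j$. Since $y\in B(x)$, we have $x^I\in S$ whenever $|I|\le1$. There are two cases.

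\emph{Some $x^I$ lies outside $S$.} Choose a minimal such interval, with endpoints $j$ and $k$. Then $\rho_j\rho_k\ne0$ and $x^{I\setminus\{j,k\}}\in\mathcal C_{jk}(\rho_j,\rho_k)$.

\emph{Every $x^I$ lies in $S$.} The point $x^I+\sigma e_i$ is outside $S$ for $I=\{i\}$, and inside $S$ when $I$ contains all coordinates. Take the shortest initial interval $I\ni i$ for which it is inside, and let $k\ne i$ be its last element. Then $\rho_k\ne0$ and $x^I\in\mathcal C_{ik}(\sigma,-\rho_k)$.

In each case, the two directions and the point of $\mathcal C$ determine $x$. By Lemma~\ref{lem:corners}, the number of possible $x$ is at most
\[
\sum_{j<k}|\rho_j\rho_k|\,W_{jk}+\sum_{k\ne i}|\rho_k|\,W_{ik}.
\]
Multiply by $U(\rho)^2$ and sum over $\rho$, $i$ and $\sigma$. By \eqref{eq:moments}, the total is at most
\[
C(d\Lambda^{-6}+\Lambda^{-4})\sum_{j<k}W_{jk}\le C\Lambda^{-4}(R+d\Delta).\qedhere
\]
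\end{proof}

\subsection{Convex and reentrant corners}
Let $V_{jk}$ count the \emph{convex corners} in directions $j,k$. These are the triples $(x,\sigma,\sigma')$ with $x\in S$, $\sigma,\sigma'=\pm1$, and $x+\sigma e_j,\ x+\sigma'e_k\notin S$.

\begin{lemma}\label{lem:euler}
We have $R_{jk}\le V_{jk}-4|\pi_{jk}S|+4g_j$.
\end{lemma}

\begin{proof}
Fix signs $\sigma,\sigma'$ and a nonempty slice of $S$ parallel to the $(j,k)$-plane. Let $\chi$ be its number of vertices, minus its number of edges, plus its number of complete unit squares. Assign each edge and square to the vertex from which it extends in the directions $\sigma e_j,\sigma'e_k$. This shows that $\chi$ is the number of convex corners minus the number of reentrant corners with these signs. By Euler's formula, $\chi$ is also the number of components minus the number of bounded faces other than complete unit squares. Each such face contains a missing lattice point, hence a $j$-gap. Thus $\chi$ is at least one minus the number of $j$-gaps in the slice. Sum over slices and signs.
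\end{proof}

\section{Peeling and compression}\label{sec:peeling}

We now compare $Z$ with $\theta^d$. Interpolation replaces $S$ by a down-set, and a one-dimensional inequality compares that down-set with the cube. Both steps leave nonnegative remainders, which will pay for the error in Proposition~\ref{prop:trial}.

\subsection{Interpolation on lattice sets}
The two lemmas of this subsection hold for every finite $S\subset\Z^d$. Define $D(S)\subset\Z_{\ge0}^d$ recursively. For $d=1$, put $D(S)=\{0,\ldots,|S|-1\}$. For $d>1$, let $S_k$ be the set of $x'\in\Z^{d-1}$ for which the line $\Z\times\{x'\}$ contains more than $k$ points of $S$, and put
\[
D(S)=\bigcup_{k\ge0}\{k\}\times D(S_k).
\]
By induction, $D=D(S)$ is monotone in $S$, has $|S|$ points, and is a \emph{down-set}: it is closed under decreasing a coordinate within $\Z_{\ge0}$.

\begin{lemma}\label{lem:interp}
For each $i$, let $\lambda_{i,0},\lambda_{i,1},\ldots$ be distinct positive numbers. Then the functions $\varphi_y(x)=\prod_i\lambda_{i,y_i}^{x_i}$, for $y\in D$, are linearly independent on $S$. Consequently $|\pi_IS|\ge|\pi_ID|$ for every $I$.
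\end{lemma}

\begin{proof}
A nontrivial combination of $k+1$ distinct real exponentials has at most $k$ real zeros. This settles $d=1$. For $d>1$, write a combination vanishing on $S$ as $\sum_k\lambda_{1,k}^{x_1}u_k(x')$, where $u_k$ uses the indices in $D(S_k)$. Suppose $k$ is the largest index for which $u_k$ has a nonzero coefficient. The bound on zeros shows that $u_k$ vanishes on $S_k$, contrary to the inductive hypothesis.

For the last assertion, take $\lambda_{i,0}=1$. The $|\pi_ID|$ functions with $y_i=0$ for all $i\in I$ factor through $\pi_I$.
\end{proof}

Given $\sigma\in\{\pm1\}^d$, \emph{peel} each $i$-run by removing points alternately from its two ends, starting at the end in direction $\sigma_ie_i$. Let $\rk_i^\sigma(x)$ be the number of points removed from the run before $x$.

\begin{lemma}\label{lem:peel}
For every $\sigma$ and all $s_1,\ldots,s_d\in\{1,2,\ldots,\infty\}$,
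\[
\bigl|\{x\in S:\rk_i^\sigma(x)<s_i\text{ for all }i\}\bigr|\ge\bigl|\{y\in D:y_i<s_i\text{ for all }i\}\bigr|.
\]
\end{lemma}

\begin{proof}
Call the two sets $S'$ and $D'$. Replacing $\infty$ by $|S|$, we may assume that each $s_i$ is finite. Of the first $s_i$ peeling steps in a long run, let $a_i$ occur at the upper end and $b_i$ at the lower end. For a large number $M$, take the values $\lambda_{i,y}$, $y<s_i$, to be
\[
M,\,2M,\,\ldots,\,a_iM,\qquad 1/M,\,2/M,\,\ldots,\,b_i/M.
\]
In $\prod_{y<s_i}(z-\lambda_{i,y})$, the coefficient of $z^{b_i}$ has order $M^{a_i}$, and every other coefficient is $O(M^{a_i-1})$. Each $u$ in the span of $\{\varphi_y:y\in D'\}$ satisfies the corresponding linear recurrence in direction $i$. For large $M$, therefore,
\[
|u(x)|\le\tfrac12\max_{-b_i\le j\le a_i}|u(x+je_i)|\qquad(x\in\Z^d).
\]
Suppose that $u$ vanishes on $S'$, and let $x$ maximize $|u|$ on $S$. If $x\notin S'$, then $\rk_i^\sigma(x)\ge s_i$ for some $i$. For this $i$, all the points on the right lie in $S$. Hence $u(x)=0$ in either case, so $u$ vanishes on $S$. By Lemma~\ref{lem:interp}, $u=0$. Thus restriction to $S'$ is injective on a space of dimension $|D'|$.
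\end{proof}

\subsection{Product weights on down-sets}

\begin{lemma}\label{lem:tensor}
Let $f\ge0$ satisfy $\Theta(\ell):=\sum_{y<\ell}f(y)\ge\gamma\ell^\kappa$ for all $\ell\ge1$, where $\gamma>0$ and $0<\kappa\le1$. Then every finite down-set $D\subset\Z_{\ge0}^d$ satisfies
\[
\sum_{y\in D}\prod_if(y_i)\ge\gamma^d|D|^\kappa.
\]
\end{lemma}

\begin{proof}
Let $N_0\ge N_1\ge\cdots$ be the sizes of the layers of $D$ in the first direction. By induction on $d$, the sum is at least $\gamma^{d-1}\sum_lf(l)N_l^\kappa$. Summation by parts gives
\[
\sum_lf(l)N_l^\kappa=\sum_{\ell\ge1}\Theta(\ell)(N_{\ell-1}^\kappa-N_\ell^\kappa)
\ge\gamma\sum_{\ell\ge1}\ell^\kappa(N_{\ell-1}^\kappa-N_\ell^\kappa)\ge\gamma\Bigl(\sum_lN_l\Bigr)^\kappa.
\]
The last step is the triangle inequality for the $\ell^{1/\kappa}$ norm, applied to the decomposition $(N_l^\kappa)_l=\sum_\ell(N_{\ell-1}^\kappa-N_\ell^\kappa)\1_{[0,\ell)}$.
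\end{proof}

Fix $t>0$, and put
\[
a=p_\mu(t),\qquad \xi=\min\{p_0(t/2)-p_0(t),\ p_0(t)-p_1(t)\}\ge0.
\]
Uniformly in $n$, $\xi=t/2+O(t^2)$. Define weights on $\Z_{\ge0}$ by
\[
f(0)=p_0+\xi,\qquad f(1)=p_0-\xi,\qquad f(y)=p_{\min\{\lfloor y/2\rfloor,\mu\}}\quad(y\ge2).
\]
Let $\tilde f$ agree with $f$, except that $\tilde f(0)=f(0)-\xi/10$. Both sequences are nonincreasing and equal $a$ for $y\ge n-1$. Also $\sum_{y<n}f(y)=\theta$. Put
\[
\Theta(\ell)=\sum_{y<\ell}\tilde f(y),\qquad\kappa=\frac{an}{\Theta(n)}.
\]

\begin{lemma}\label{lem:tangent}
We have $0\le1-\kappa\le\min\{1/2,\,1/(2an)\}$. There is an absolute constant $c_0\in(0,1)$ such that, for $0<t\le c_0n$ and all $\ell\ge1$,
\[
\Theta(\ell)\ge\Theta(n)(\ell/n)^\kappa.
\]
\end{lemma}

This is proved in Appendix~\ref{app}.

\subsection{Comparison with the cube}
Return to the case $|S|=n^d$, and put
\[
\Xi=\sum_{j<k}\bigl(V_{jk}-4|\pi_{jk}D|\bigr).
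\]
Taking $s_j=s_k=1$ and all other $s_i=\infty$ in Lemma~\ref{lem:peel} shows that $\Xi\ge0$. Taking only one $s_i$ equal to one gives $r_i(S)\ge|\pi_iD|=r_i(D)$, so $\Delta(D)\le\Delta$. Lemmas~\ref{lem:euler} and~\ref{lem:interp}, with \eqref{eq:gaps}, give
\begin{equation}\label{eq:RXi}
R\le\Xi+4d\Delta.
\end{equation}

\begin{proposition}\label{prop:Z}
There is an absolute constant $t_0>0$ such that
\[
Z(t)-\theta(t)^d\ge
\begin{cases}
c\,e^{-2dt}(t\Delta+t^2\Xi),&0<t\le t_0,\\
0,&0<t\le c_0n,\\
-8n^3\Delta\,\|K_t\|_2^d,&t>0.
\end{cases}
\]
\end{proposition}

\begin{proof}
Choose $\sigma$ uniformly at random. If the $i$-run of $x$ has at least two points, the mean of $f(\rk_i^\sigma(x))$ is $p_{j_i(x)}(t)$. If it has one point, the mean is $f(0)\le p_0(t/2)$. The signs are independent, so
\[
Z(t)\ge\mathbb E\sum_{x\in S}\prod_if(\rk_i^\sigma(x)).
\]
Write $f(y)=\sum_s\omega_s\1\{y<s\}$, where $s$ ranges over $\{1,2,\ldots,\infty\}$. The coefficients are nonnegative, with $\omega_1=2\xi$ and $\omega_\infty=a$. Expand the product and apply Lemma~\ref{lem:peel} to each term. Keep the surplus only when one or two of the $s_i$ equal one and the rest are infinite. With $F=\sum_{y\in D}\prod_if(y_i)$, this gives
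\begin{equation}\label{eq:ZF}
Z(t)\ge F+2\xi a^{d-1}\bigl(\Delta-\Delta(D)\bigr)+\xi^2a^{d-2}\,\Xi.
\end{equation}

Every point of $D\setminus Q$ lies in a run of $D$ with more than $n$ points. Lemma~\ref{lem:long} therefore gives $|Q\setminus D|=|D\setminus Q|\le8n^3\Delta$. Since $f\le K_t(0)\le\|K_t\|_2$, the third bound follows.

Now let $t\le c_0n$. Put $\varepsilon=\xi/10$ and $\omega(I)=|\pi_ID|/n^{d-|I|}$. Expand $f=\tilde f+\varepsilon\delta_0$, and apply Lemmas~\ref{lem:tensor} and~\ref{lem:tangent} to each down-set $\pi_ID$. The result is
\[
F\ge\sum_I\varepsilon^{|I|}\Theta(n)^{d-|I|}\omega(I)^\kappa.
\]
By \eqref{eq:cover}, the average of $\omega(I)^\kappa$ over the sets $I$ of each size is at least one. Since $\Theta(n)+\varepsilon=\theta$,
\begin{equation}\label{eq:Ftheta}
F\ge\theta^d+\varepsilon\,\Theta(n)^{d-1}\sum_i\bigl(\omega(\{i\})^\kappa-1\bigr)\ge\theta^d.
\end{equation}
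This proves the second bound.

Finally, put $u_i=\log\omega(\{i\})$ and $\kappa'=\kappa^2n^{\kappa-1}\le\kappa$. Then $u_i\le\log n$ and $\sum_iu_i\ge0$. Comparing second derivatives gives $e^{\kappa u}-1-\kappa u\ge\kappa'(e^u-1-u)$ for $u\le\log n$. Hence
\[
\sum_i(e^{\kappa u_i}-1)\ge\kappa'\sum_i(e^{u_i}-1)=\kappa'\,\frac{\Delta(D)}{n^{d-1}}.
\]
For $t\le1$, Lemma~\ref{lem:tangent} and \eqref{eq:p} give $\kappa'\ge c$. As $\Theta(n)\ge an$, \eqref{eq:Ftheta} yields $F\ge\theta^d+c\,\xi a^{d-1}\Delta(D)$. Insert this in \eqref{eq:ZF}. The first bound follows from $a\ge e^{-2t}$ and from $\xi\ge t/4$ for small $t$.
\end{proof}

\section{Maximality of the cube}\label{sec:cube}

For $n\ge3$, the two preceding propositions combine directly. For $n=2$, interpolation gives an eigenvalue comparison that holds in every dimension. The case $n=1$ is trivial.

\subsection{Side length at least three}

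\begin{proof}[Proof of Theorem~\ref{thm:resolvent} for $n\ge3$]
If $\Delta=0$, then $S$ is a translate of $Q$. Assume $\Delta\ge1$. For the cube,
\[
\tr(L_Q+m)^{-1}=\int_0^{2T}e^{-mt}\theta^d\,dt+\frac{e^{-2mT}}m+\int_{2T}^\infty e^{-mt}(\theta^d-1)\,dt.
\]
For $t\ge2T$ we have $\theta-1\le2e^{-4t/n^2}$, and so $\theta^d-1\le4de^{-4t/n^2}$. The last integral is therefore at most $dn^2e^{-8\Lambda n}\le\Lambda^{-3}$.

Integrate the first bound of Proposition~\ref{prop:Z} over $[0,1/\Lambda]$, the second over $[1/\Lambda,c_0n]$, and the third over $[c_0n,2T]$. By \eqref{eq:decay} and $1+c_0n\ge n^{c_0}$, the loss on the last interval is at most
\[
16\,Tn^3\Delta\,n^{-cc_0\Lambda}\le\Lambda^{-3}\Delta.
\]
Proposition~\ref{prop:trial} and \eqref{eq:RXi} now give
\[
\tr(L_S+m)^{-1}-\tr(L_Q+m)^{-1}
\ge\Bigl(\frac c{\Lambda^2}-\frac C{\Lambda^3}\Bigr)\Delta+\Bigl(\frac c{\Lambda^3}-\frac C{\Lambda^4}\Bigr)\Xi.
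\]
Since $\Xi\ge0$, this proves \eqref{eq:main} once $\Lambda$ exceeds an absolute constant.
\end{proof}

\subsection{Side length two}

\begin{proposition}\label{prop:two}
Let $S$ be a set of $2^d$ points in an integer lattice of any dimension. For every $k$, the sum of the $k$ smallest eigenvalues of $L_S$ is at most the corresponding sum for $\{0,1\}^d$.
\end{proposition}

\begin{proof}
The map $x\mapsto(\1\{x_i\ge j\})_{i,j}$, with $j$ in a sufficiently long interval, preserves $\ell^1$ distances on $S$. We may therefore assume that $S\subset\{0,1\}^{d'}$ for some $d'$. Then $D=D(S)\subset\{0,1\}^{d'}$. By Lemma~\ref{lem:interp}, the functions $\varphi_y(x)=2^{x\cdot y}$, $y\in D$, are independent on $S$.

Write $L_S=\sum_jL_j$ according to edge direction. Each $L_j$ is the Laplacian of a matching, so $0\preceq L_j\preceq2$. Also $L_j\varphi_y=0$ when $y_j=0$. Let $Y$ consist of $k$ points of $D$ of smallest weight $|y|=\sum_jy_j$, and let $P$ be the orthogonal projection onto the span of $\{\varphi_y:y\in Y\}$. The rank of $PL_jP$ is at most $\sum_{y\in Y}y_j$. By Ky Fan's principle, the $k$ smallest eigenvalues of $L_S$ have sum at most
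\[
\tr(PL_SP)\le\sum_{y\in Y}2|y|.
\]

The eigenvalues of $\{0,1\}^d$ are the numbers $2|y|$ with $y\in\{0,1\}^d$. It remains to show that, for each $l$, the set $D$ has at least $\sum_{j\le l}\binom dj$ points of weight at most $l$. No weight exceeds $d$, because $D$ is a down-set of size $2^d$. The Kruskal--Katona theorem \cite{Kruskal,Katona} says that a down-set with at least $\binom di$ points of weight $i\le d$ has at least $\binom dj$ points of each weight $j\le i$. A shortfall at some weight $j\le l$ would thus force a shortfall at every larger weight up to $d$. If the claim failed for $l$, we would get $|D|<2^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent} for $n=2$]
Let $\lambda_j$ and $\nu_j$ be the eigenvalues of $L_S$ and $L_Q$ in increasing order. Convexity, summation by parts and Proposition~\ref{prop:two} give
\[
\sum_j\Bigl(\frac1{\lambda_j+m}-\frac1{\nu_j+m}\Bigr)\ge\sum_j\frac{\nu_j-\lambda_j}{(\nu_j+m)^2}\ge\frac{\sum_j(\nu_j-\lambda_j)}{(2d+m)^2}=\frac{2\Delta}{(2d+m)^2}.\qedhere
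\]
\end{proof}

\subsection{Trees, forests, and resistances}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
The ratio $\det(L_Q+m)/\det(L_S+m)$ tends to one as $m\to\infty$. Integrating \eqref{eq:main} over $[m,\infty)$ gives
\begin{equation}\label{eq:forest}
\log\frac{\det(L_Q+m)}{\det(L_S+m)}\ge\frac{c\,\Delta}{d+m}.
\end{equation}
Under the hypotheses of Theorem~\ref{thm:cube}, this holds for every $m>0$. By the Matrix--Tree theorem, $\det(L_S+m)/m\to|S|\,\tau(S)$ as $m\downarrow0$.
\end{proof}

Inequality \eqref{eq:forest} is the statement about rooted forests in the introduction. For connected $S$, the sum of the effective resistances over unordered pairs is the limit of $|S|\bigl(\tr(L_S+m)^{-1}-1/m\bigr)$ as $m\downarrow0$. Under the hypotheses of Theorem~\ref{thm:cube}, this sum therefore exceeds that of the cube by at least $cn^d\Delta/d^2$.

\section{Maximizers need not be isoperimetric}\label{sec:noniso}

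We first describe the edge-isoperimetric sets at the cardinalities of Theorem~\ref{thm:noniso}. We then compare two ways of refilling a box, one vertex at a time. In this section $d\ge3$ is fixed, $n$ is large, and constants may depend on $d$. Put $\nu=2$ for $d=3$ and $\nu=1$ otherwise, so that $N=n^d-\nu n$.

\subsection{Minimum boundary forces a groove}
A \emph{line} of a Cartesian product $B$ is its nonempty intersection with an axis-parallel line. A \emph{corner line} of a box is a line whose other $d-1$ coordinates are all extreme. We use the following result \cite[Corollary~3]{EFKY}: if
\[
|S|\ge(1-\varepsilon)\prod_i|\pi_iS|^{1/(d-1)},
\]
then $|S\triangle B|\le C\varepsilon|S|$ for some Cartesian product $B$ of finite subsets of $\Z$.

\begin{lemma}\label{lem:groove}
Every edge-isoperimetric set of size $N$ has the form $B\setminus M$, where $B$ is a box with sides $n+O(1)$, and $M$ consists of one or two lines of $B$ and $O(1)$ further points. These lines are corner lines, except that for $d=3$ they may be a corner line and an adjacent parallel line.
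\end{lemma}

\begin{proof}
Deleting $\nu$ parallel corner lines from $Q$ leaves $N$ points and $dn^{d-1}-\nu$ runs. Thus an edge-isoperimetric set $S$ satisfies
\begin{equation}\label{eq:runs}
\sum_i|\pi_iS|\le\sum_ir_i(S)\le dn^{d-1}-\nu.
\end{equation}
The quoted result applies with $\varepsilon=\nu n^{1-d}$. It gives a product $B$, with factors of sizes $n_i$, such that $M=B\setminus S$ and $W=S\setminus B$ have size $O(n)$.

Put $u_i=\log(n_i/n)$. The size of $B$ gives $\sum_iu_i=O(n^{1-d})$. The bound $|\pi_iS|\ge|S\cap B|/n_i$ and \eqref{eq:runs} give $\sum_ie^{-u_i}\le d+O(n^{1-d})$. Hence $\sum_i(e^{-u_i}-1+u_i)=O(n^{1-d})$, and so $n_i=n+O(n^{(3-d)/2})$.

If $d\ge4$, every $n_i$ equals $n$; put $q=0$. If $d=3$, write $n_i=n+a_i$ with $a_i=O(1)$. The size of $B$ forces $\sum_ia_i=0$; put $q=a_1^2+a_1a_2+a_2^2$. This is a nonnegative integer, and reduction modulo three shows that $q\ne2$. In both cases,
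\[
\sum_i|\pi_iB|=dn^{d-1}-q,\qquad |M|=(\nu-q)n+|W|+O(1).
\]

Let $k$ count the lines of $B$ contained in $M$. Then $k=O(1)$, and two lines share at most one point, so
\[
k\le\nu-q+(|W|+O(1))/n.
\]
Let $k'$ count the axis-parallel lines that meet $W$ and miss $B$. Since $\sum_i|\pi_iS|\ge dn^{d-1}-q-k+k'$, \eqref{eq:runs} gives $k'\le(|W|+O(1))/n$.

On the other hand, for some $i$, a set $W'$ of at least $|W|/d$ points of $W$ has its $i$th coordinates outside the $i$th factor of $B$. Lines through these points in the other directions miss $B$. For two such directions $j$ and $j'$, we have $|\pi_jW'||\pi_{j'}W'|\ge|W'|$. Thus $k'\ge(|W|/d)^{1/2}$. Since $|W|=O(n)$, the two bounds on $k'$ force $W=\varnothing$.

It follows that $k\le\nu-q$, so equality holds throughout \eqref{eq:runs}. Therefore $S$ has no gaps and $k=\nu-q\in\{1,2\}$. Moreover, $M$ has only $O(1)$ points outside its $k$ lines. In each direction some line of $B$ avoids $M$, so the factors of $B$ are intervals.

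Finally, given a deleted line, choose a perpendicular slice that meets $M$ only in deleted lines of that direction. This slice of $S$ is a box with one or two points removed, and it has no gaps. Each removed point is therefore a corner, or a neighbor of a removed corner.
\end{proof}

\subsection{The gain from inserting a vertex}
Let $A\subset\Z^d\setminus\{0\}$ be finite and connected, and suppose that the neighbors of $0$ in $A$ are exactly $e_1,\ldots,e_d$. Let $P$ be the orthogonal projection onto the mean-zero vectors supported on these neighbors. Eliminating the vertex $0$ adds $P$ to the Laplacian, so
\begin{equation}\label{eq:gain}
\gamma(A):=\log\frac{\tau(A\cup\{0\})}{\tau(A)}=\log d+\log\det(I+PL_A^+P),
\end{equation}
where $L_A^+$ is the pseudoinverse. By Rayleigh monotonicity, adding vertices or edges to $A$ cannot increase $\gamma(A)$, provided that the neighbors of $0$ are unchanged.

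Let $H$ be the set of lattice points whose first nonzero coordinate is positive. Put $H_\rho=H\cap[-\rho,\rho]^d$, and let $h$ be the decreasing limit of $\gamma(H_\rho)$.

\begin{lemma}\label{lem:gain}
If $A\subset H$, then $\gamma(A)\ge h$. If also $e_1-e_2\notin A$, then $\gamma(A)\ge h+\eta$, where $\eta>0$ depends only on $d$.
\end{lemma}

\begin{proof}
Choose $\rho\ge2$ with $A\subset H_\rho$. The first assertion follows by monotonicity.

For the second, let $u$ be the potential of the unit current from $e_1$ to $e_2$ in $H_\rho$, and put $v=u(e_1)-u$. Then $v\ge0$, $v(e_2)\ge1/(2d)$, and $v$ is harmonic away from $e_1$ and $e_2$. Applying the mean value property along the path
\[
e_1-e_2,\quad 2e_1-e_2,\quad 2e_1,\quad 2e_1+e_2,\quad e_1+e_2,\quad e_2
\]
gives $v(e_1-e_2)\ge(2d)^{-6}$. This is the current through the edge from $e_1$ to $e_1-e_2$.

Delete that edge. By the Sherman--Morrison formula, $\Gamma=PL_{H_\rho}^+P$ changes to $\Gamma+zz^{\mathsf T}$, where $|\langle z,\delta_{e_1}-\delta_{e_2}\rangle|\ge(2d)^{-6}$. The norm of $\Gamma$ is bounded by its value at $\rho=2$. The determinant in \eqref{eq:gain} is therefore multiplied by
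\[
1+z^{\mathsf T}(I+\Gamma)^{-1}z\ge e^\eta
\]
for some $\eta>0$ independent of $\rho$. The graph with the edge deleted still contains $A$.
\end{proof}

\subsection{Replacing the groove}

\begin{proof}[Proof of Theorem~\ref{thm:noniso}]
Let $S=B\setminus M$ be as in Lemma~\ref{lem:groove}. We may assume that $S$ is connected. Adding a vertex adjacent to a connected set cannot lower its tree count. Restore the $O(1)$ extra points first, and then the lines one at a time. If two lines meet, restore their common point last.

For a corner line, choose coordinates in which $B=\prod_i[0,n_i)$ and the line is $x_1=\cdots=x_{d-1}=0$. Restore its points in decreasing order of $x_d$. When $y$ is restored, the current set lies in $y+H$ and omits $y+e_1-e_2$. It contains every $y+e_i$, except for $O(1)$ choices of $y$. By Lemma~\ref{lem:gain}, every other insertion gains at least $h+\eta$.

In the case of adjacent lines $(0,0,*)$ and $(0,1,*)$, restore $(0,1,*)$ first, again in decreasing order. The current set lies in $y+H$, so all but $O(1)$ of these insertions gain at least $h$. At least one corner line is always restored, and hence
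\[
\log\tau(B)-\log\tau(S)\ge h|M|+\eta n-O(1).
\]

Now put $s=\lceil|M|^{1/d}\rceil$, and let $Y$ consist of the first $|M|$ points of $[0,s)^d$ in lexicographic order. The set $S'=B\setminus Y$ is connected and has $N$ points. Restore $Y$ in decreasing lexicographic order. When $y$ is restored, its neighbors in the current set are exactly the points $y+e_i$. The current set contains $y+(\{0,1\}^d\setminus\{0\})$, so the gain is $O(1)$. If every coordinate of $y$ is at least $\rho$, the current set contains $y+H_\rho$, so the gain is at most $\gamma(H_\rho)$. For fixed $\rho$, therefore,
\[
\log\tau(B)-\log\tau(S')\le\gamma(H_\rho)|M|+O(\rho s^{d-1}).
\]
Fix $\rho$ with $\gamma(H_\rho)\le h+\eta/8$. Since $|M|\le2n+O(1)$ and $s^{d-1}=o(n)$, we obtain $\log\tau(S')-\log\tau(S)\ge\eta n/2$ for all large $n$.
\end{proof}

\section{Concluding Remarks}

In high dimensions, the tree count and the edge boundary select the same shape at every cardinality $n^d$. In every dimension $d\ge3$, they select different shapes at infinitely many other cardinalities. The implication from maximality to isoperimetry in \cite{Z1} is thus special to the plane.

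The cube conjecture remains open for $3\le d<d_0$ and $n\ge3$. In those dimensions we obtain only the comparisons with $m\ge d_0-d$. The argument needs the error at a reentrant corner to be smaller than the gain at a convex one, and our estimates guarantee this only for large $d+m$. Reaching $d=3$ by this route would require trial functions that follow a reentrant corner much more accurately.

\appendix
\section{One-dimensional estimates}\label{app}

\subsection{The kernel majorant}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
The number of jumps of the path walk by time $t$ is dominated by a Poisson variable of mean $2t$. Hence
\[
\|r^2K_t\|_2\le\|r^2K_t\|_1\le2(2t+4t^2).
\]

Put $p=p_0(t)$. Cauchy--Schwarz for the spectral measure gives $p_0(t/2)^2\le p$. The values $k_t(0,r)$ are nonincreasing in $r$ and sum to one, so
\[
\|K_t\|_2^2\le p+2k_t(0,1)(1-p).
\]
Since $2n\ge6$, we have $1\ge q_t(0)+2q_t(1)+2q_t(2)\ge\frac52k_t(0,1)$. Thus $k_t(0,1)\le\min\{2/5,p\}$, and
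\[
\|K_t\|_2^2\le\min\{1-(1-p)/5,\ 3p\}.
\]
The bound $p\le1-t+t^2$ and monotonicity in $t$ give $p\le1-\min\{t,1\}/4$. The eigenfunction expansion gives
\[
p\le\frac1n\Bigl(1+2\sum_{j\ge1}e^{-4tj^2/n^2}\Bigr)\le\frac1n+\frac C{\sqrt t}.
\]
Use the first bound on $p$ when $\min\{t,n^2\}$ is below a large absolute constant, and the second otherwise.
\end{proof}

\subsection{The supporting power}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Put $\beta(\ell)=\Theta(\ell)-a\ell$ and $b=\beta(n)$. The sequence $\beta$ is concave and nondecreasing, with $\beta(0)=0$ and $\beta(\ell)=b$ for $\ell\ge n-1$. The formula for $k_t$ gives
\begin{equation}\label{eq:b}
b+\xi/10=\theta-an=\tfrac12(1-e^{-4t})-nq_t(2\mu+1)\le\tfrac12.
\end{equation}
Since $\theta\ge1$, the number $\delta=1-\kappa=b/(an+b)$ is at most $(\theta-an)/\theta\le1/2$. It is also at most $1/(2an)$.

If $b=0$ there is nothing more to prove. Otherwise, with $s=\ell/n$, the required inequality is
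\begin{equation}\label{eq:psi}
\frac{\beta(\ell)}b\ge\psi_\delta(s):=s+s\,\frac{s^{-\delta}-1}\delta.
\end{equation}
The weighted arithmetic--geometric mean inequality gives $\psi_\delta\le1$, which settles $\ell\ge n-1$. For $s<1$, the function $\psi_\delta(s)$ increases with $\delta$. Its limit at $\delta=0$ is $s(1-\log s)<1$, and $\psi_{1/2}(s)=1-(1-\sqrt s)^2$.

\emph{Fixed $n$ and small $t$.} As $t\downarrow0$,
\[
\tilde f(0)-a=\tfrac{29}{20}t+O(t^2),\qquad \tilde f(1)-a=\tfrac12t+O(t^2),
\]
and all later differences are $O(t^2)$. Thus $\delta\to0$, and $\beta(\ell)/b\to1$ for $\ell\ge2$. For $\ell=1$,
\[
\frac{\beta(1)}b\longrightarrow\frac{29}{39}>\frac{1+\log3}3\ge\frac{1+\log n}n.
\]
Hence \eqref{eq:psi} holds for all sufficiently small $t$.

\emph{Large $n$.} Let $n\ge n_1$ and $t\le c_0n$, where $n_1$ is large and $c_0$ is small. Since $2\mu+1\ge n-1$, monotonicity of $q_t$ gives
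\[
nq_t(2\mu+1)\le3\Pr(|X_t|\ge n/2)\le Ct/n^2\le C\min\{t,1\}/n.
\]
Also $\xi\le p_0-a\le\theta-an$. By \eqref{eq:b}, therefore, $b\ge c\min\{t,1\}$, with $c$ independent of the final choices of $n_1$ and $c_0$.

For $2\le y<n$, we have $\tilde f(y)-a\le q_t(2\lfloor y/2\rfloor+1)$. Assign to $y$ the residue $(-1)^y(2\lfloor y/2\rfloor+1)$ modulo $2n$. These residues are distinct, and the one assigned to $y$ is at distance at least $y$ from zero. Hence
\begin{equation}\label{eq:tail}
b-\beta(\ell)\le\Pr(|X_t|\ge\ell)\qquad(\ell\ge2).
\end{equation}

If $n/3\le\ell\le n-2$, then \eqref{eq:tail} and $\mathbb EX_t^4=2t+12t^2$ give
\[
b-\beta(\ell)\le Cb\,\frac{(1+t)^2}{n^4}\le\frac b{n^2}\le b(1-\sqrt s)^2.
\]
This implies \eqref{eq:psi}.

If $\ell<n/3$, then $\psi_\delta(s)\le2\sqrt s-s<9/10$. Put $\ell_0=\lceil A\sqrt{1+t}\,\rceil$, where $A$ is a large absolute constant. By \eqref{eq:tail} and Chebyshev's inequality, $\beta(\ell_0)\ge9b/10$. This settles $\ell\ge\ell_0$. We may choose $n_1$ and $c_0$ so that $n\ge5\ell_0^2$. For $1\le\ell<\ell_0$, concavity then gives
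\[
\frac{\beta(\ell)}b\ge\frac{9\ell}{10\ell_0}\ge2\sqrt s\ge\psi_\delta(s).
\]

Finally, decrease $c_0$ so that the first case covers the finitely many values $n<n_1$.
\end{proof}

\end{document}
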